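# Stochastic p-Laplace equations with L¹ data and noise of arbitrary growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sapountzoglou and Zimmermann proved well-posedness of the stochastic $p$-Laplace equation with $L^1$ initial data when the noise coefficient is bounded, Lipschitz and independent of the space variable. We remove every growth restriction and replace Lipschitz continuity by a local Yamada–Watanabe condition. For space-dependent noise we prove well-posedness below the growth exponent $\max\{1,p(d+1)/(2d)\}$, and we show that this exponent is sharp for all $p$ and $d$. We also show that superlinear space-independent noise makes $L^1$ data instantly bounded.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain, $Q=(0,T)\times D$ and $1<p<\infty$. Let $W$ be a sequence of independent Brownian motions on a stochastic basis satisfying the usual conditions. We study
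$$du=(\operatorname{div}a(\nabla u)+f)\,dt+\sigma(u)\cdot dW,\qquad u|_{\partial D}=0,\qquad u(0)=u_0. \tag{1}$$
The *data* are an $\mathcal F_0$-measurable $u_0\in L^1(\Omega\times D)$ and a progressively measurable $f\in L^1(\Omega\times Q)$.

### Known results

Sapountzoglou and Zimmermann [1, Theorems 6.2 and 7.1] prove existence and uniqueness of renormalized solutions for the $p$-Laplacian with $f=0$ and one Brownian motion. Their coefficient $\sigma=\Phi(\omega,t,r)$ is bounded, globally Lipschitz, independent of $x$, and zero at $r=0$. Boundedness is used in both proofs. The additive case is treated in [2].

For degenerate parabolic–hyperbolic equations with $L^1$ data, the existence theorem of Behera and Majee [3] also requires bounded Lipschitz noise. The kinetic theory of Gess and Hofmanová [4] allows linear growth. Neither covers the $p$-Laplacian.

More is known for better data.

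- For $L^2$ data, Schmitz and Zimmermann [5] obtain strong well-posedness for globally $\alpha$-Hölder noise with $\alpha>1/2$. Their operator may also depend on $u$, which we do not consider.
- For $L^2$ data, Wang [6] allows superlinear noise that is dominated by the dissipation.
- For semilinear heat equations, Salins and Zhang [7] prove non-explosion up to the exponent $1+(1-\alpha/2)/d$, where $\alpha$ measures the singularity of the covariance.
- Chen and Zhang [8] use noise to prevent blow-up in heat and Keller–Segel equations.

### Assumptions

The coefficients $a(\omega,t,x,\xi)\in\mathbb R^d$ and $\sigma(\omega,t,x,r)\in\ell^2$ are progressively measurable. We suppress $(\omega,t,x)$, and all bounds are uniform in these variables. We always assume the following two conditions.

**(A)** $a$ is continuous and strictly monotone in $\xi$, with $a(\xi)\cdot\xi\ge c_0|\xi|^p$ and $|a(\xi)|\le c_1(1+|\xi|^{p-1})$, where $c_0>0$.

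**(Σ)** For each $K$ and all $|r|,|s|\le K$,
$$|\sigma(r)|\le C_K,\qquad |\sigma(r)-\sigma(s)|^2\le\varrho_K(|r-s|).$$
Here $\varrho_K$ is continuous and increasing, $\varrho_K(0)=0$, and $\int_{0+}dz/\varrho_K(z)=\infty$.

Condition (Σ) allows locally $\frac12$-Hölder coefficients and does not restrict growth. Put $q=p(d+1)/d$. We consider two alternatives.

**(I)** $\sigma$ does not depend on $x$.

**(G)** For every $\eta>0$ there is $c_\eta$ with $|\sigma(r)|^2\le c_\eta(1+r^2)+\eta|r|^q$.

### Solutions

Let $T_k$ be truncation at $\pm k$. As usual, $\nabla u$ is defined through the $\nabla T_ku$. Write $e(u)=a(\nabla u)\cdot\nabla u$. Fix a smooth even function $J$ with
$$J(0)=0,\qquad \tfrac12 1_{[-1,1]}\le J''\le 1_{[-2,2]},\qquad J'(2)=1 .$$

**Definition.** A *(renormalized) solution* of (1) is an adapted process $u$ with the following properties.

**(R1)** The paths lie in $C([0,T];L^1(D))$, $u(0)=u_0$, and $T_ku\in L^p(\Omega\times(0,T);W^{1,p}_0(D))$ for all $k$.

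**(R2)** For every $S\in C^2(\mathbb R)$ with $S'$ compactly supported, in distributions on $D$,
$$dS(u)=\Big[\operatorname{div}\big(S'(u)a(\nabla u)\big)+S'(u)f-S''(u)\big(e(u)-\tfrac12|\sigma(u)|^2\big)\Big]dt+S'(u)\sigma(u)\cdot dW .$$

**(R3)** The following process is a supermartingale:
$$X_t=\int_DJ(u_t)+\int_0^t\!\!\int_D\Big[J''(u)\big(e(u)-\tfrac12|\sigma(u)|^2\big)-J'(u)f\Big].$$

Condition (R2) is the renormalized equation of [1]. Condition (R3) says that no mass enters from $|u|=\infty$, and it is meaningful for any growth of $\sigma$. It replaces the usual requirement that the energy decay at infinity. To express that decay, put
$$\mathcal E_k(u;t)=\frac1k\int_0^t\!\!\int_{\{|u|\le k\}}\big(e(u)+|\sigma(u)|^2\big),\qquad \mathcal E_k(u)=\mathcal E_k(u;T).$$

### New results

**Theorem 1.** *Assume (I) or (G).*

*(a) For all data, (1) has exactly one solution.*

*(b) If $u,v$ are the solutions with data $(u_0,f)$, $(v_0,\tilde f)$, then for every stopping time $\tau\le T$,*
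$$\mathbb E\|(u_\tau-v_\tau)^+\|_1\le m:=\mathbb E\|(u_0-v_0)^+\|_1+\mathbb E\int_Q(f-\tilde f)^+ . \tag{2}$$
*Consequently $\mathbb P(\sup_t\|(u_t-v_t)^+\|_1\ge R)\le m/R$.*

*(c) Under (G), condition (R3) can be replaced by "$\mathcal E_k(u)\to0$ in probability". In the setting of [1], with $\Phi$ Lipschitz but possibly unbounded, every solution in the sense of [1, Definition 5.1] agrees a.e. with ours.*

Thus the solution of [1] is a special case of ours, and it has continuous paths in $L^1$. Coefficients such as $\Phi(r)=r$, $\sqrt{|r|}$ and $e^{r^2}$ are now covered.

Condition (G) includes $|\sigma(r)|\le C(1+|r|^\gamma)$ whenever $\gamma\le1$ or $\gamma<q/2$. This exponent cannot be raised.

**Theorem 2.** *Let $a(\xi)=|\xi|^{p-2}\xi$ and $\gamma>\max\{1,q/2\}$. There are $u_0\in C_c^1(D)$, a progressive $f\in L^\infty(\Omega;L^1(Q))$ and a bounded progressive $\varphi:\Omega\times Q\to\ell^2$ such that (1) with $\sigma(r)=\varphi|r|^\gamma$ has no solution. With positive probability, mass concentrates at a point before time $T$.*

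**Theorem 3.** *Assume (I), $f=0$ and $\sigma(0)=0$. Suppose $|\sigma(r)|^2\ge\kappa(|r|)$ for $|r|\ge r_0>0$, where $\kappa>0$ is continuous and $\int_{r_0}^\infty y\,dy/\kappa(y)<\infty$. Then for all $u_0$, $0<t\le T$ and $R'>R\ge r_0$,*
$$\mathbb P\Big(\sup_{t\le s\le T}\|u_s\|_\infty>R'\Big)\le\frac8t\int_R^\infty\frac{y\,dy}{\kappa(y)}+\frac{2R}{R'} .$$
*In particular, almost surely $u_t\in L^\infty(D)$ for all $t>0$.*

Without noise, $L^1$–$L^\infty$ smoothing fails for $p<2d/(d+1)$; see [14].

Two points are not settled here. The first is the exact endpoint $\gamma=q/2>1$ for $x$-dependent noise. The second is whether the unit-window form of energy decay used in [1] holds for unbounded $\sigma$. Under (G) we obtain the averaged form in Theorem 1(c).

**Methods.** The main new ingredients are condition (R3) and truncation at *random levels* that follow the noise. At such levels the Itô correction is negligible, however large $\sigma$ is.

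We also use several known ideas: Yamada–Watanabe functions [9], the Boccardo–Murat argument for gradients [10], truncations that solve the equation up to a small measure [11], comparison with bounded functions as for entropy solutions [12], and a kinetic-type cutoff as in [4]. Domination by a scalar diffusion also appears in [8]. The example in Theorem 2 is inspired by stochastic localization [15].

## 2. Tools

### Auxiliary functions

For $k>0$ let $J_k(r)=kJ(r/k)$. Then
$$\tfrac14\min\{r^2/k,|r|\}\le J_k(r)\le\min\{r^2/k,|r|\},\qquad |J_k'(r)|\le\min\{1,|r|/k\}.$$
Let $h_k$ be smooth with $1_{[-k,k]}\le h_k\le1_{[-2k,2k]}$ and $|h_k'|\le2/k$. Put $H_k(r)=\int_0^rh_k$.

A *ramp* is a smooth function $\Lambda$ that vanishes on $(-\infty,0]$ and for which $\Lambda''$ is a compactly supported probability density. For $0<\varepsilon<1$, it is a *$(K,\varepsilon)$-ramp* if $\operatorname{supp}\Lambda''\subset(0,\varepsilon)$ and $\Lambda''\varrho_K\le\varepsilon$. Such ramps exist because $\int_{0+}1/\varrho_K=\infty$. They satisfy $z^+-\varepsilon\le\Lambda(z)\le z^+$.

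We write $\|\sigma-\tilde\sigma\|_K$ for the supremum of $|\sigma-\tilde\sigma|$ over $(\omega,t,x)$ and $|r|\le K$.

### A chain rule

An *Itô field with coefficients $(G,b,g)$* is a progressive $L^1(D)$-valued process $w$ satisfying
$$dw=(\operatorname{div}G+b)\,dt+g\cdot dW$$
in distributions on $D$, for all times. The coefficients are progressive, and almost surely
$$w\in L^p(0,T;W^{1,p}(D)),\quad G\in L^{p'}(Q)^d,\quad b\in L^1(Q),\quad g\in L^2(Q;\ell^2).$$
We say that $w$ has *bounded paths* if $\sup_t\|w_t\|_\infty<\infty$ almost surely.

**Lemma 1.** *Let $w=(w^1,\dots,w^N)$ be Itô fields and $F\in C^2(\mathbb R^N)$. Suppose that $DF$ and $D^2F$ are bounded, or that $w$ has bounded paths. Then $F(w)$ is an Itô field with coefficients*
$$G^F=\sum_i F_iG^i,\qquad b^F=\sum_i F_ib^i-\sum_{i,j} F_{ij}\big(G^i\cdot\nabla w^j-\tfrac12g^i\cdot g^j\big),\qquad g^F=\sum_i F_ig^i .$$
*If $F_i(w)$ has zero trace whenever $G^i\not\equiv0$, then*
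$$d\int_DF(w)=\Big(\int_Db^F\Big)dt+\Big(\int_Dg^F\Big)\cdot dW.$$

*Proof.* Fix $\psi\in C_c^\infty(D)$ and mollify in $x$ at a small scale $\eta$. For each $x\in\operatorname{supp}\psi$, apply the finite-dimensional Itô formula to $F(w^\eta(x))$. Multiply by $\psi$, integrate using the stochastic Fubini theorem, and integrate the divergence terms by parts.

Now let $\eta\to0$. Almost surely, on $\operatorname{supp}\psi$:

- $w_t^\eta\to w_t$ in $L^1$ for each $t$;
- $\nabla w^\eta,G^\eta,b^\eta,g^\eta$ converge in $L^p,L^{p'},L^1,L^2$ respectively;
- $DF(w^\eta)$ and $D^2F(w^\eta)$ converge boundedly a.e.

So the Lebesgue integrals converge. The stochastic integrands converge in $L^2(0,T;\ell^2)$, so the stochastic integrals converge in probability. This proves the first claim.

For the second, take cutoffs $0\le\psi_\eta\le1$ with $\psi_\eta\to1$ and $|\nabla\psi_\eta|\le C\eta^{-1}1_{\{\operatorname{dist}(\cdot,\partial D)<\eta\}}$. Hardy's inequality gives $F_i(w)/\operatorname{dist}(\cdot,\partial D)\in L^p(Q)$ for the relevant $i$. Hence $\int_Q|G^F\cdot\nabla\psi_\eta|\to0$. ∎

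**Use of Lemma 1 for solutions.** Suppose $u$ satisfies (R1) and (R2). Then $H_k(u)$ is a bounded Itô field whose coefficients on $\{|u|<k\}$ are $(a(\nabla u),f,\sigma(u))$. If $\partial_rF=0$ for $|r|\ge k$, then $F(u,\cdot)=F(H_k(u),\cdot)$. For such $F$, Lemma 1 therefore applies as if $u$ were a bounded Itô field with these coefficients.

The level $k$ may depend on a pathwise bound for the other arguments of $F$, by locality of stochastic integrals. Similarly, a solution with bounded paths is itself an Itô field.

### A domination inequality

The next lemma is a form of Lenglart's inequality.

**Lemma 2.** *Let $Y,B\ge0$ be continuous and adapted, with $B$ nondecreasing. Suppose $Y\le B+Z$, where $Z_0=0$ and $Z$ is a continuous supermartingale plus a continuous local martingale. For stopping times $\tau\le T$ and $\delta,\eta>0$,*
$$\mathbb EY_\tau\le\mathbb EB_\tau,\qquad \mathbb P\Big(\sup_{t\le\tau}Y_t\ge\delta\Big)\le\frac{\mathbb EB_\tau}\delta,\qquad \mathbb P\Big(\sup_{t\le T}Y_t\ge\delta\Big)\le\mathbb P(B_T\ge\eta)+\frac\eta\delta .$$

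*Proof.* Localization, optional stopping and Fatou's lemma give the first bound. Stopping when $Y$ reaches $\delta$ gives the second. For the third, apply the second on $\{B_0<\eta\}$, stopping when $B$ reaches $\eta$. ∎

### Approximations

Let $\phi$ be a smooth probability density supported in $[-1,1]$, and set
$$\sigma_n(r)=\int\sigma\big(T_n(r-z/n)\big)\phi(z)\,dz.$$
Each $\sigma_n$ is bounded and Lipschitz, and $\|\sigma_n-\sigma\|_K\to0$ for every $K$. After enlarging the constants, $\sigma$ and all $\sigma_n$ satisfy (Σ) with the same $C_K,\varrho_K$. Conditions (I) and (G) are inherited, the latter uniformly in $n$.

The variational existence theorem [13, Theorem 4.2.4] gives a unique continuous $H$-valued solution in $L^p(\Omega\times(0,T);V)$. It requires square-integrable initial data and hemicontinuous, weakly monotone, coercive coefficients whose drift has growth of order $p-1$.

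It applies with $V=W^{1,p}_0\cap L^2$, $H=L^2$, noise $\sigma_n$ and data $(T_nu_0,T_nf)$. We call the resulting Itô fields the *variational approximations*. By Lemma 1 they satisfy (R1)–(R3).

More generally, an *approximating sequence* is a sequence of solutions $u_n$ with data $(T_nu_0,T_nf)$ and noise $\tilde\sigma_n\in\{\sigma_n,\sigma\}$.

## 3. Estimates and comparison

Put
$$N_k(u)=\mathcal E_k(u)+\sup_t\int_{\{|u_t|>k\}}|u_t|.$$

**Lemma 3.** *Every solution satisfies*
$$\mathbb P\Big(\sup_t\|u_t\|_1\ge R\Big)\le C/R,\qquad \mathbb E\,\mathcal E_k(u)\le C(k). \tag{3}$$
*Under (G), $N_k(u)\to0$ in probability as $k\to\infty$. These statements are uniform along approximating sequences.*

*Proof.* The function $(J_k-J)'$ has compact support and vanishes at $0$. Apply Lemma 1 to $J_k-J$ and add (R3). This shows that Lemma 2 applies to
$$Y_t=\int_DJ_k(u_t)+\frac1{2k}\int_0^t\!\!\int_{\{|u|\le k\}}e(u),$$
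$$B_t=\int_DJ_k(u_0)+\int_0^t\!\!\int_D\Big(|J_k'(u)f|+\frac{1_{\{|u|\le2k\}}}{2k}|\sigma(u)|^2\Big).$$
Since $\mathbb EB_T\le C(k)$, we obtain (3).

Assume (G), and let $\tau=T\wedge\inf\{t:\|u_t\|_1\ge R\}$. We use the Gagliardo–Nirenberg inequality
$$\|w\|_q^q\le C\|w\|_1^{p/d}\|\nabla w\|_p^p,\qquad w\in W_0^{1,p}(D),$$
with $w=T_ku$. For a.e. $t<\tau$ it gives
$$\frac1k\int_{\{|u|\le2k\}}|\sigma(u)|^2\le c_\eta\Big(\frac{|D|}k+8\int_DJ_k(u)\Big)+\frac{C\eta R^{p/d}}k\int_{\{|u|\le k\}}e(u).$$
Choose $\eta$ with $C\eta R^{p/d}\le\frac12$. Also note that
$$|J_k'(u)f|\le(|f|-\sqrt k)^++|u|/\sqrt k.$$

Insert these bounds into $\mathbb EY_{t\wedge\tau}\le\mathbb EB_{t\wedge\tau}$. The energy term is finite by (3) and can be absorbed on the left. Gronwall's lemma then yields
$$\mathbb EB_\tau\le C_R\Big(\mathbb E\int_DJ_k(u_0)+\mathbb E\int_Q(|f|-\sqrt k)^++k^{-1/2}\Big).$$
The right side tends to $0$ as $k\to\infty$, and it does not increase when the data are truncated.

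Finally, $N_k(u)\le6\sup Y+2B_T$ and $\mathbb P(\tau<T)\le C/R$. Apply Lemma 2, and let $k\to\infty$ and then $R\to\infty$. ∎

The next two lemmas need neither (I) nor (G). Write
$$\mathcal D(u,v)=(a(\nabla u)-a(\nabla v))\cdot(\nabla u-\nabla v)\ge0.$$

**Lemma 4 (comparison with bounded solutions).** *Let $u$ be a solution. Let $v$ be an Itô field with bounded paths and zero trace, whose coefficients are $(a(\nabla v),\tilde f,\sigma(v))$ up to a stopping time $\tau\le T$. Then*
$$\mathbb E\|u_\tau-v_\tau\|_1\le\mathbb E\|u_0-v_0\|_1+\mathbb E\int_0^\tau\|f-\tilde f\|_1\,dt .$$

*Proof.* Let $\Lambda$ be a $(K+1,\varepsilon)$-ramp. Set $S(z)=\Lambda(z)+\Lambda(-z)$ and $F(r,s)=S(r-s)-J(r)$. Then $F_r=0$ for $|r|\ge|s|+2$, and $DF(0,0)=0$. So Lemma 1 applies to $\int_DF(u,v)$.

Adding (R3) gives, for $t\le\tau$,
$$\int_DS(u_t-v_t)=\int_DS(u_0-v_0)+\int_0^t\!\!\int_D\Big[S'(u-v)(f-\tilde f)-S''(u-v)\big(\mathcal D(u,v)-\tfrac12|\sigma(u)-\sigma(v)|^2\big)\Big]+Z_t,$$
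with $Z$ as in Lemma 2. Until $\|v_t\|_\infty$ first exceeds $K$, we have $S''(u-v)|\sigma(u)-\sigma(v)|^2\le\varepsilon$. Apply Lemma 2 at the minimum of that time and $\tau$. Then let $\varepsilon\to0$ and $K\to\infty$, using Fatou's lemma. ∎

**Lemma 5 (localized comparison).** *Let $u$ and $v$ satisfy (R1) and (R2) for $(u_0,f,\sigma)$ and $(v_0,\tilde f,\tilde\sigma)$ respectively. Let $\Psi$ be smooth and convex, with $\Psi'(0)=0$, $|\Psi'|\le1$ and $\operatorname{supp}\Psi''\subset[-1,1]$. For $k\ge1$ put*
$$F(r,s)=\int_s^rh_k(y)\Psi'(y-s)\,dy\ge0 .$$
*There is a continuous local martingale $Z$ with $Z_0=0$ such that*
$$\begin{aligned}&\int_DF(u_t,v_t)+\int_0^t\!\!\int_Dh_k(u)\Psi''(u-v)\mathcal D(u,v)\le\int_DF(u_0,v_0)+\Xi_k(t)+Z_t\\&\qquad+\int_0^t\!\!\int_Dh_k(u)\Big[\Psi'(u-v)(f-\tilde f)+\tfrac12\Psi''(u-v)|\sigma(u)-\tilde\sigma(v)|^2\Big].\end{aligned}\tag{4}$$
*Here, with $\mathcal E_{3k}(v;t)$ formed using $\tilde\sigma$,*
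$$\Xi_k(t)=6\mathcal E_{3k}(u;t)+6\mathcal E_{3k}(v;t)+2\int_0^t\!\!\int_{\{|u|\vee|v|>k\}}|\tilde f|.$$

*Proof.* We have
$$F_r=h_k(r)\Psi'(r-s),\qquad F_s=-\int_0^{r-s}h_k(s+z)\Psi''(z)\,dz .$$
These vanish for $|r|\ge3k$ and $|s|\ge3k$ respectively, and both vanish at $(0,0)$. So Lemma 1 applies.

With $A=h_k(r)\Psi''(r-s)$,
$$F_{rs}=-A,\qquad F_{rr}=A+h_k'(r)\Psi'(r-s),\qquad F_{ss}=A-\int_0^{r-s}h_k'(s+z)\Psi''(z)\,dz .$$
The terms containing $A$ give the two $\Psi''$ terms in (4). The remainders in $F_{rr}$ and $F_{ss}$ are bounded by $\frac2k1_{\{|r|\le3k\}}$ and $\frac2k1_{\{|s|\le3k\}}$. They give the first two terms of $\Xi_k$.

Finally, $F_rf+F_s\tilde f=F_r(f-\tilde f)+(F_r+F_s)\tilde f$. The factor $F_r+F_s$ is bounded by $2$ and vanishes on $[-k,k]^2$. ∎

Suppose now that $\Psi=\Lambda$ is a $(3k,\varepsilon)$-ramp. Then
$$(H_k(r)-H_k(s))^+-\varepsilon\le F(r,s)\le(r-s)^+, \tag{5}$$
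$$\tfrac12h_k(u)\Lambda''(u-v)|\sigma(u)-\tilde\sigma(v)|^2\le\varepsilon+\|\Lambda''\|_\infty\|\sigma-\tilde\sigma\|_{3k}^2 . \tag{6}$$

**Corollary 6.** *Suppose $u,v$ satisfy (R1) and (R2) with the same $\sigma$, and $\mathcal E_k(u),\mathcal E_k(v)\to0$ in probability. Then (2) holds.*

*Proof.* Fix $\eta>0$ and let $\tau_k=\tau\wedge\inf\{t:\Xi_k(t)\ge\eta\}$. Then $\mathbb P(\tau_k<\tau)\to0$. By (4)–(6) and Lemma 2, after letting $\varepsilon\to0$,
$$\mathbb E\|(H_k(u_{\tau_k})-H_k(v_{\tau_k}))^+\|_1\le m+\eta.$$
Let $k\to\infty$ using Fatou's lemma, and then let $\eta\to0$. ∎

## 4. Passing to the limit

A pair of *barriers at height $k$* consists of bounded real Itô processes $L\le-k$ and $M\ge k$. They are independent of $x$ and have bounded drifts $b^L,b^M$ and bounded noise coefficients $g^L,g^M$.

Given barriers, a ramp $\Lambda$ and an approximating sequence, define
$$\mu_n=\Lambda''(u_n-M)\big(e(u_n)-\tfrac12|\tilde\sigma_n(u_n)-g^M|^2\big)-\Lambda''(L-u_n)\big(e(u_n)-\tfrac12|\tilde\sigma_n(u_n)-g^L|^2\big).$$
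This is the error created by truncating $u_n$ at $L$ and $M$.

**Proposition 7.** *Let an approximating sequence converge to $u$ in probability in $C([0,T];L^1)$. Assume:*

**(C)** *For all $k\ge1$ and $\delta>0$, there are barriers at height $k$ and a ramp such that $\sup_n\mathbb P(\|\mu_n\|_{L^1(Q)}>\delta)\le\delta$.*

*Then $u$ is a solution.*

*Proof.* Condition (R1) follows from (3) and weak compactness. Below, "in measure" refers to $\Omega\times Q$.

*Step 1: $\nabla u_n\to\nabla u$ in measure.* Apply (4) to $u_n,u_l$ with $\Psi=J_\varepsilon$, where $\varepsilon\le\frac12$, and use Lemma 2. For fixed $k$ and $\varepsilon$, the expectation of the Itô correction tends to $0$ by bounded convergence. By (3), the other terms on the right are bounded independently of $n,l,\varepsilon$. Hence
$$\limsup_{n,l\to\infty}\mathbb E\int_{\{|u_n|\le k,\ |u_n-u_l|\le\varepsilon\}}\mathcal D(u_n,u_l)\le C(k)\varepsilon .$$
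Since $u_n\to u$ in measure, letting $\varepsilon\to0$ and then $k\to\infty$ shows that $\mathcal D(u_n,u_l)\to0$ in measure.

By (3), the gradients $\nabla u_n$ are bounded in measure. By (A), for $R>\delta>0$ and every $(\omega,t,x)$,
$$\min\big\{(a(\xi)-a(\xi'))\cdot(\xi-\xi'):\ |\xi|,|\xi'|\le R,\ |\xi-\xi'|\ge\delta\big\}>0.$$
Therefore $(\nabla u_n)$ is Cauchy in measure. Its limit is $\nabla u$, because $h_k(u_n)\nabla u_n\rightharpoonup h_k(u)\nabla u$ in $L^p$ for every $k$.

*Step 2: (R3).* Write the process in (R3) for $u_n$ as $Y^n+A^n-B^n$, where
$$Y_t^n=\int_DJ(u_n(t)),\qquad A_t^n=\int_0^t\!\!\int_DJ''(u_n)e(u_n).$$
Use the same notation without $n$ for $u$. By dominated convergence, $B^n_t\to B_t$ in $L^1(\Omega)$. For $s<t$,
$$\mathbb E[Y^n_t+A^n_t-A^n_s\mid\mathcal F_s]\le Y_s^n+\mathbb E[B^n_t-B^n_s\mid\mathcal F_s].$$
Pass to an a.e. convergent subsequence. Step 1 and the conditional Fatou lemma give the same inequality for $u$. The case $s=0$ gives integrability.

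*Step 3: (R2).* Fix $t$, $\psi\in C_c^\infty(D)$, and $S$ with $\operatorname{supp}S'\subset[-k,k]$. Given $\delta$, choose $L,M,\Lambda$ by (C). Set
$$w_n=u_n-\Lambda(u_n-M)+\Lambda(L-u_n),\qquad \pi_n=1-\Lambda'(u_n-M)-\Lambda'(L-u_n).$$
The factor $\pi_n\in[0,1]$ vanishes when $|u_n|$ exceeds a constant independent of $n$. By Lemma 1, $w_n$ is an Itô field with coefficients $(G_n,b_n+\mu_n,g_n)$, where
$$\begin{aligned}G_n&=\pi_na(\nabla u_n),\\ b_n&=\pi_nT_nf+\Lambda'(u_n-M)b^M+\Lambda'(L-u_n)b^L,\\ g_n&=\pi_n\tilde\sigma_n(u_n)+\Lambda'(u_n-M)g^M+\Lambda'(L-u_n)g^L.\end{aligned}$$

Let $z_n=(w_n,G_n,b_n,g_n)$, and define $z=(w,G,b,g)$ by the same formulas with $u,f,\sigma$. By Step 1, (3) and Vitali's theorem, $z_n\to z$ in probability in
$$C([0,T];L^1)\times L^1(Q)^d\times L^1(Q)\times L^2(Q;\ell^2).$$
Define the residual
$$\begin{aligned}\mathcal R(z)={}&\int_D(S(w_t)-S(w_0))\psi-\int_0^t\Big(\int_DS'(w)g\psi\Big)\cdot dW\\&+\int_0^t\!\!\int_D\Big[G\cdot\nabla(S'(w)\psi)-\big(S'(w)b+\tfrac12S''(w)|g|^2\big)\psi\Big].\end{aligned}$$
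Mollify in $x$ at a small scale $\eta$. Itô's formula gives
$$\mathcal R(z_n^\eta)=\int_0^t\!\!\int_DS'(w_n^\eta)\mu_n^\eta\psi.$$
With $c=\|S'\|_\infty\|\psi\|_\infty$, it follows that $\mathbb P(|\mathcal R(z_n^\eta)|>c\delta)\le\delta$.

For fixed $\eta$, both $w_n^\eta$ and $\nabla w_n^\eta$ converge uniformly on $[0,T]\times\operatorname{supp}\psi$, in probability. Hence $\mathcal R(z_n^\eta)\to\mathcal R(z^\eta)$ in probability.

Moreover $\nabla w\in L^p$ and $G\in L^{p'}$. The convergences listed in the proof of Lemma 1 do not use any equation, so they give $\mathcal R(z^\eta)\to\mathcal R(z)$. Thus $\mathbb P(|\mathcal R(z)|>c\delta)\le\delta$.

On $\{|u|<k\}$ we have $z=(u,a(\nabla u),f,\sigma(u))$. On $\{\pm u\ge k\}$ we have $\pm w\ge k$. So $\mathcal R(z)$ is exactly the residual of (R2) for $u$, which does not depend on $\delta$. It therefore vanishes almost surely, and by continuity it does so for all $t$ simultaneously. ∎

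**Proposition 8.** *Suppose an approximating sequence satisfies $N_k(u_n)\to0$ in probability as $k\to\infty$, uniformly in $n$. Then it converges in probability in $C([0,T];L^1)$ to a solution.*

*Proof.* Apply (4) to $u_n,u_l$ with a $(3k,\varepsilon)$-ramp. By (5) and (6), Lemma 2 applies to $Y=\int_DF(u_n,u_l)$ with
$$B_T=\|T_nu_0-T_lu_0\|_1+\|T_nf-T_lf\|_{L^1(Q)}+\Xi_k(T)+|Q|\big(\varepsilon+\|\Lambda''\|_\infty\|\tilde\sigma_n-\tilde\sigma_l\|_{3k}^2\big).$$
Also, by (5),
$$\sup_t\|(u_n-u_l)^+\|_1\le\sup_tY_t+\varepsilon|D|+N_k(u_n)+N_k(u_l).$$

By the hypothesis, (3) and the integrability of $f$, we have $\Xi_k(T)\to0$ in probability, uniformly in $n,l$. Choose $k$ large, then $\varepsilon$ small, then $n,l$ large. The third bound of Lemma 2, together with symmetry in $n$ and $l$, shows that $(u_n)$ is Cauchy in probability.

To check (C), take constant barriers $M=-L=j\ge k$ and a ramp with $\Lambda''\le\frac2j1_{(0,j)}$. Then $\|\mu_n\|_{L^1(Q)}\le4\mathcal E_{2j}(u_n)$, so (C) holds for large $j$. ∎

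## 5. Proof of Theorem 1

### Parts (a) and (b) under (G)

Lemma 3 and Proposition 8, applied to the variational approximations, give existence. Lemma 3 and Corollary 6 give (2), and hence uniqueness. The maximal inequality follows from (2) by stopping when $\|(u-v)^+\|_1$ reaches $R$.

### Parts (a) and (b) under (I)

*Step 1: a barrier inequality.* Let $M$ solve the scalar Lipschitz equation
$$dM=b\,dt+\sigma_i(M)\cdot dW$$
with constants $b,M_0\ge0$. Stop $M$ at a stopping time $\theta\le T$ up to which $0\le M\le K$.

Let $v$ be a solution that is also an Itô field, with data $(v_0,\tilde f)$ and noise $\tilde\sigma\in\{\sigma_i,\sigma\}$. Let $\Lambda$ be a $(K+1,\varepsilon)$-ramp. Because the noise does not depend on $x$,
$$\Lambda''(v-M)|\tilde\sigma(v)-\sigma_i(M)|^2\le2\varepsilon+2\|\Lambda''\|_\infty\|\tilde\sigma-\sigma_i\|_K^2.$$
Since $M\ge0$, the function $\Lambda'(v-M)$ has zero trace. Lemmas 1 and 2 therefore give
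$$\begin{aligned}&\mathbb E\int_D\Lambda(v-M)(t\wedge\theta)+\mathbb E\int_0^{t\wedge\theta}\!\!\int_D\Lambda''(v-M)\big(e(v)+\tfrac12|\tilde\sigma(v)-\sigma_i(M)|^2\big)\\&\quad\le\mathbb E\|(v_0-M_0)^+\|_1+\mathbb E\int_Q(\tilde f-b)^++2|Q|\big(\varepsilon+\|\Lambda''\|_\infty\|\tilde\sigma-\sigma_i\|_K^2\big).\end{aligned}\tag{7}$$
The symmetric inequality holds for lower barriers.

*Step 2: choice of barriers.* For $k\ge1$ and $k+1\le j<K$, solve
$$dM=j\,dt+\sigma_i(M)\cdot dW,\quad M_0=j;\qquad dL=-j\,dt+\sigma_i(L)\cdot dW,\quad L_0=-j .$$
Stop both at the first time $\theta$ at which $M$ or $-L$ leaves $(k,K)$, with $\theta=T$ if neither does. The stopped processes are barriers at height $k$. We claim that, uniformly in $i$,
$$\mathbb P(\theta<T)\le\frac{2TC_{k+1}^4}j+\frac{2j(1+T)}K . \tag{8}$$

Put $y=(k+1-M)^+$. The process $y^3$ starts at $0$, and its drift is at most
$$-3jy^2+3C_{k+1}^2y\le C_{k+1}^4/j.$$
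Hence $\mathbb P(M_\theta=k)\le TC_{k+1}^4/j$. Also $\mathbb EM_\theta\le j(1+T)$, so $\mathbb P(M_\theta=K)\le j(1+T)/K$. The same bounds hold for $-L$, which proves (8).

*Step 3: bounded data.* Let $u_n$ be the variational approximations. Take $k=1$, $i=n$, and $j$ larger than the bounds on $|u_0|$ and $|f|$. Letting $\varepsilon\to0$ in (7) gives $L\le u_n\le M$ up to time $\theta$. By (8), $\sup_t\|u_n(t)\|_\infty$ is bounded in probability, uniformly in $n$.

On the event that this supremum is at most $K$, we have $N_l(u_n)=\frac Kl\mathcal E_K(u_n)$ for $l\ge K$. By (3), Proposition 8 applies, so $u_n$ converges to a solution. This solution has bounded paths, because the supremum norm is lower semicontinuous on $C([0,T];L^1)$.

Solutions with bounded paths satisfy $\mathcal E_l\to0$ almost surely. By Corollary 6 they satisfy (2).

*Step 4: general data.* Let $u_n$ now be the solution from Step 3 with noise $\sigma$ and data $(T_nu_0,T_nf)$. By (2) and its maximal inequality, $u_n$ converges in probability in $C([0,T];L^1)$ to some $u$.

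We verify (C) with the barriers of Step 2. By (7) and its lower counterpart, for every $n$,
$$\mathbb E\int_0^\theta\!\!\int_D|\mu_n|\le\mathbb E\|(|u_0|-j)^+\|_1+\mathbb E\int_Q(|f|-j)^++4|Q|\big(\varepsilon+\|\Lambda''\|_\infty\|\sigma-\sigma_i\|_K^2\big).$$
Given $k$ and $\delta$, choose in this order $j$ large, $K$ large, $\varepsilon$ small together with its ramp, and $i$ large. We can make the right side at most $\delta^2/2$ and the bound in (8) at most $\delta/2$. Markov's inequality gives (C). By Proposition 7, $u$ is a solution.

If $\hat u$ is any solution with the same data, Lemma 4 gives $\mathbb E\|\hat u(t)-u_n(t)\|_1\to0$ for every $t$. Hence $\hat u=u$. Finally, (2) passes from truncated data to general data by Fatou's lemma.

### Part (c)

Under (G), the solution satisfies $\mathcal E_k(u)\to0$ by Lemma 3. Conversely, a process satisfying (R1), (R2) and this decay equals the solution, by Corollary 6.

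Now let $v$ be a solution in the sense of [1, Definition 5.1]. Then $v\in L^1(\Omega\times Q)$, its truncations are as in (R1), and (R2) holds for a.e. $(\omega,t)$. In addition,
$$\mathbb E\int_{\{k<|v|<k+1\}}|\nabla v|^p\to0.$$
Taking Cesàro means gives $k^{-1}\mathbb E\int_{\{|v|\le k\}}e(v)\to0$. Since $k^{-1}\Phi(v)^21_{\{|v|\le k\}}\le C|v|$, dominated convergence then gives $\mathbb E\,\mathcal E_k(v)\to0$.

The right side of (R2) defines a version of $H_{3k}(v)$ that is continuous in distributions. This version is bounded for a.e. $t$, hence for all $t$, so it is a bounded Itô field. Lemma 5 uses only this version. Since (G) holds for Lipschitz $\Phi$, the proof of Corollary 6 applies with $\tau=t$ for a.e. $t$. It gives $v=u$ a.e. ∎

## 6. Proof of Theorem 2

We construct a shrinking Gaussian whose centre is a martingale. It sits on a plateau of vanishing mass, which is high enough to permit the required noise.

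**Parameters.** Choose $\nu$ with
$$\max\{0,d(q-2)\}<\nu<2d(\gamma-1).$$
Then choose $\epsilon\in(0,\frac12)$ so small that, with $\alpha=d(1-2\epsilon)$,
$$d(q-2)+\epsilon(d-1)<\nu,\qquad \alpha\gamma\ge d+\nu/2 . \tag{9}$$
Let $T_*<\min\{1,T\}$ be small. For $t<T_*$ define positive functions $\lambda,\rho,s$ by
$$\lambda=(T_*-t)^{1/\nu},\qquad\rho=\lambda^{1-\epsilon},\qquad s^2=-(\lambda^2)'=\tfrac2\nu\lambda^{2-\nu}.$$
For every $c>0$,
$$\int_0^{T_*}\lambda^{c-\nu}dt=\frac\nu c\,\lambda(0)^c . \tag{10}$$

**The centres.** Fix $x_0\in D$, and let $W^{(d)}$ consist of the first $d$ components of $W$. Define
$$\xi_t=x_0+\int_0^ts\,dW^{(d)},\qquad \zeta'=\tfrac2\nu\lambda^{-\nu}(\xi-\zeta),\quad \zeta_0=x_0 .$$
Then $d(\lambda^{-2}(\xi-\zeta))=\lambda^{-2}s\,dW^{(d)}$. Each component of this martingale has quadratic variation $\lambda^{-2}-\lambda(0)^{-2}$. Hence
$$\xi-\zeta=\lambda^2\,\beta\big(\lambda^{-2}-\lambda(0)^{-2}\big)$$
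for a $d$-dimensional Brownian motion $\beta$.

Let $\tau=T_*\wedge\inf\{t:|\xi_t-\zeta_t|\ge\rho(t)\}$. Then
$$\mathbb P(\tau=T_*)=\mathbb P\Big(|\beta(y)|<(y+\lambda(0)^{-2})^{(1+\epsilon)/2}\ \text{ for all }y\ge0\Big).$$
By the law of the iterated logarithm, this tends to $1$ as $T_*\to0$.

For $t<\tau$ we have $|\zeta'|\le C\lambda^{-\nu}\rho$, so (10) gives $|\zeta_t-x_0|\le C\rho(0)$. Fix $T_*$ so small that $\mathbb P(\tau=T_*)>0$ and the balls $B(\zeta_t,3\rho)$, $t<\tau$, stay in a compact subset of $D$.

**The profile.** Let $\chi(r)=((1-r^2)^+)^3$ and $\Gamma(t,y)=(2\pi\lambda^2)^{-d/2}e^{-|y|^2/(2\lambda^2)}$. For $t<\tau$ define
$$U(t,y)=\Gamma(t,y)\chi(|y|/\rho),\qquad V(t,x)=\lambda^{-\alpha}\chi\big((|x-\zeta_t|/\rho-2)^+\big),$$
$$v(t,x)=U(t,x-\xi_t)+V(t,x).$$
By Itô's formula, $dv=(\Delta_pv+f)\,dt+g\cdot dW^{(d)}$, where
$$g=-s\nabla U,\qquad f=\big(\partial_tU+\tfrac{s^2}2\Delta U\big)+\partial_tV-\Delta_pv .$$
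The derivatives of $U$ are evaluated at $(t,x-\xi_t)$. Set $f=0$ and $g=0$ for $t\ge\tau$.

**Integrability of $f$.** We have $\partial_t\Gamma+\frac{s^2}2\Delta\Gamma=0$, so only derivatives of the cutoff contribute to the first bracket. Using $\int\Gamma|y|\,dy\le C\lambda$ and $\|\nabla\Gamma\|_1\le C/\lambda$, we get
$$\big\|\partial_tU+\tfrac{s^2}2\Delta U\big\|_1\le C\Big(\lambda^{-\nu}\frac\lambda\rho+\frac{s^2}{\lambda\rho}+\frac{s^2}{\rho^2}\Big)\le C\lambda^{\epsilon-\nu}.$$
For the second term,
$$\|\partial_tV\|_1\le C\lambda^{-\nu-\alpha}\rho^d=C\lambda^{d\epsilon-\nu}.$$

The function $V$ is constant on $B(\zeta_t,2\rho)$, which contains the support of $U(t,\cdot-\xi_t)$. Hence $\Delta_pv=\Delta_pU+\Delta_pV$. Let $P(r)$ be the radial profile of $U$ or of $V$, and put $\Theta=r^{d-1}|P'|^{p-1}$. The corresponding $p$-Laplacian is $-r^{1-d}\Theta'$.

For $U$, on $(0,\rho)$,
$$-P'=\Gamma\,r\,(1-r^2/\rho^2)^2\big[(1-r^2/\rho^2)\lambda^{-2}+6\rho^{-2}\big].$$
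For $V$, $-P'$ is a positive multiple of $z(1-z^2)^2$, where $z=r/\rho-2\in(0,1)$. In both cases $\Theta$ is smooth and log-concave on an interval, tends to zero at its endpoints, and vanishes elsewhere. So $\Theta$ is absolutely continuous with total variation $2\max\Theta$.

Since $|P'|\le C\lambda^{-d-1}$ in both cases,
$$\|\Delta_pv\|_1\le C\rho^{d-1}\lambda^{-(d+1)(p-1)}=C\lambda^{-d(q-2)-\epsilon(d-1)}.$$
By (9) and (10), $f\in L^\infty(\Omega;L^1(Q))$.

**The noise.** We have $|g|\le C\lambda^{-d-\nu/2}$, and $v\ge\lambda^{-\alpha}$ wherever $g\ne0$. Put $\varphi=g/v^\gamma\in\mathbb R^d\subset\ell^2$ on that set, and $\varphi=0$ elsewhere. By (9), $\varphi$ is bounded. Thus $\sigma(r)=\varphi|r|^\gamma$ satisfies (Σ), and $\sigma(v)=g$ before time $\tau$.

**Conclusion.** Suppose $u$ is a solution with data $(v(0),f)$. Apply Lemma 4 to $v$ stopped at $\tau\wedge t$, for each $t<T_*$. It gives $u=v$ on $[0,\tau)$.

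On the event $\{\tau=T_*\}$, as $t\uparrow T_*$,
$$\int_{B(\xi_t,\rho)}u_t\ge\int U(t,y)\,dy\to1,\qquad\text{while }\rho\to0 .$$
The centres $\xi_t$ converge, being an $L^2$-bounded martingale, so mass concentrates at a point. Hence $\{u_t:t\le T\}$ is not uniformly integrable. This contradicts $u\in C([0,T];L^1)$. ∎

## 7. Proof of Theorem 3

The set $\{w:\sup_{s\ge t}\|w_s\|_\infty>R'\}$ is open in $C([0,T];L^1)$. An upper bound on its probability therefore passes to limits in probability. By Theorem 1(b), we may assume $|u_0|\le m$ for a constant $m>R$.

Replace $\sigma_n$ by $\sigma_n-\sigma_n(0)$. Since $\sigma(0)=0$, this preserves every property of $\sigma_n$ used above. By Step 3 of Section 5, the variational approximations $u_n$ converge to $u$.

Let $dM=\sigma_n(M)\cdot dW$ with $M_0=m$. The coefficient is bounded, Lipschitz and zero at $0$, so $M$ is a nonnegative martingale. Inequality (7) with $b=0$ gives $u_n\le M$.

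Fix $K>m$, and let $\theta$ be the exit time of $M$ from $(R,K)$. For large $n$ we have $|\sigma_n|^2\ge\kappa/2$ on $[R,K]$. The function
$$\mathcal V(r)=\int_R^r\!\!\int_z^\infty\frac{4}{\kappa(y)}\,dy\,dz$$
then satisfies $\frac12\mathcal V''|\sigma_n|^2\le-1$ on $[R,K]$. Itô's formula gives
$$\mathbb E(\theta\wedge T)\le\mathcal V(m)\le4\int_R^\infty\frac{y\,dy}{\kappa(y)}.$$

The martingale $M$ reaches $K$ with probability at most $m/K$. After reaching $R$, it exceeds $R'$ with conditional probability at most $R/R'$. Therefore
$$\mathbb P\Big(\sup_{t\le s\le T}M_s>R'\Big)\le\frac4t\int_R^\infty\frac{y\,dy}{\kappa(y)}+\frac mK+\frac R{R'} .$$
Add the symmetric bound for the negative part of $u_n$. Let $n\to\infty$ and then $K\to\infty$ to obtain the stated estimate. Letting $R'\to\infty$ and then $R\to\infty$ gives almost sure boundedness. ∎

## References

1. N. Sapountzoglou, A. Zimmermann, *Renormalized solutions for stochastic p-Laplace equations with L¹-initial data: The multiplicative case*, arXiv:2102.12414.
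2. N. Sapountzoglou, A. Zimmermann, *Well-posedness of renormalized solutions for a stochastic p-Laplace equation with L¹-initial data*, arXiv:1908.11186.
3. S. R. Behera, A. K. Majee, *Renormalized stochastic entropy solution for degenerate parabolic-hyperbolic equations with Lévy noise*, arXiv:2408.13528.
4. B. Gess, M. Hofmanová, *Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE*, Ann. Probab. 46 (2018).
5. K. Schmitz, A. Zimmermann, *Well-posedness of stochastic evolution equations with Hölder continuous noise*, arXiv:2403.11917.
6. B. Wang, *Well-posedness of fractional stochastic p-Laplace equations driven by superlinear transport noise*, arXiv:2506.06766.
7. M. Salins, Y. Zhang, *Nonexplosion for a large class of superlinear stochastic parabolic equations, in arbitrary spatial dimension*, arXiv:2505.00954.
8. Y. Chen, T. Zhang, *Non-blowup of stochastic heat equations by noise*, arXiv:2609.13963; *Global well-posedness and asymptotic extinction for Keller–Segel systems with superlinear noise*, arXiv:2610.36485.
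9. T. Yamada, S. Watanabe, *On the uniqueness of solutions of stochastic differential equations*, J. Math. Kyoto Univ. 11 (1971).
10. L. Boccardo, F. Murat, *Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations*, Nonlinear Anal. 19 (1992).
11. F. Petitta, A. C. Ponce, A. Porretta, *Diffuse measures and nonlinear parabolic equations*, J. Evol. Equ. 11 (2011).
12. P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An L¹-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995).
13. W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
14. E. DiBenedetto, M. A. Herrero, *Non-negative solutions of the evolution p-Laplacian equation. Initial traces and Cauchy problem when 1 < p < 2*, Arch. Rational Mech. Anal. 111 (1990).
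15. R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013).
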